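\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Index}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cls}[1]{\langle\!\langle #1\rangle\!\rangle}

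\begin{document}

\title{Spectral flow, the eta cocycle and KMS weights: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the index theorems of Carey, Neshveyev, Nest and Rennie for KMS weights of circle actions. Their zeta function with eta correction is shown to equal an explicit Gamma factor times a twisted cyclic cocycle, plus a function holomorphic in the right half plane. This identity, obtained by shifting the index in one series, gives both the residue formula for spectral flow and the cocycle property. The pairing of the Atiyah--Patodi--Singer module with the equivariant $K$-theory of the mapping cone is computed, on the whole group, by extending a Kasparov module to the mapping cylinder. No integral formula for spectral flow and no Atiyah--Patodi--Singer index theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

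\subsection{Background}
Modular index theory assigns real numbers to certain partial isometries in a $C^*$-algebra which has a KMS weight but possibly no trace. It began with calculations for the Cuntz algebras \cite{CPR2} and for $SU_q(2)$ \cite{CRT}. Carey, Neshveyev, Nest and Rennie \cite{CNNR} then treated arbitrary circle actions. Their central result expresses the index as the residue of a zeta function corrected by an eta term. They also prove that this expression is a twisted cocycle modulo holomorphic functions, and that the index factors through the equivariant $K$-theory of a mapping cone.

Two substantial theories enter their proofs. The residue formula is derived from the Carey--Phillips integral formula for spectral flow \cite{CP2}, using a Laplace transform and perturbation estimates from \cite{CP1,CPRS2}. The link with $KK$-theory rests on the noncommutative Atiyah--Patodi--Singer (APS) index theorem of \cite{CPR1}, which requires solving differential equations in $C^*$-modules. Later work has broadened the setting. Kaad \cite{Ka} constructs a twisted Chern character for modular spectral triples by means of derived $L^p$-spaces, and compares its pairing with the index of \cite{CNNR}. Rennie and Senior \cite{RS} construct a twisted resolvent cocycle, and modular Fredholm modules are studied in \cite{RSY}.

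Our purpose is to prove the four theorems in the introduction of \cite{CNNR} without any of this machinery. We quote no result from \cite{CNNR} or \cite{CPR1}. References to \cite{CNNR} follow the arXiv version.

\subsection{Summary of results}
Let $\s$ be a strongly continuous action of $\T=\R/2\pi\Z$ on a $C^*$-algebra $A$. Put $A_k=\{a:\s_t(a)=e^{ikt}a\}$ and $F=A_0$, and let $\Phi\colon A\to F$ be the average over $\T$. The action has \emph{full spectral subspaces} if every ideal $F_k=\overline{A_kA_k^*}$ equals $F$. It satisfies the \emph{spectral subspace assumption} (SSA) if every $F_k$ is complemented in $F$.

Completing $A$ for the inner product $\Phi(a^*b)$ gives a right $C^*$-$F$-module $X=\bigoplus_kX_k$, with $X_k=A_k$. Let $\Phi_k$ be the projection onto $X_k$, and set $\D=\sum_kk\Phi_k$ and $P=p(\D)$, where $p$ is the indicator function of $[0,\infty)$. For any function $g$ on $\Z$ we have
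\begin{equation}\label{eq:shift}
g(\D)a=a\,g(\D+m),\qquad a\in A_m.
\end{equation}
For $C^*$-algebras $B_0\subset B$ the mapping cone is
\[
M(B_0,B)=\{f\in C_0([0,\infty),B):f(0)\in B_0\},
\]
and $\ev(f)=f(0)$. We write $M=M(F,A)$. Under the SSA, the APS module $(\hat X,\hat\D)$ recalled in Section \ref{sec:KK} defines a map
\[
\Ind_{\hat\D}\colon K_0^\T(M)\to K_0^\T(F)=K_0(F)[\chi,\chi^{-1}],
\]
where $\chi$ is the character $t\mapsto e^{it}$.

The proofs come from two observations. The first is that $\Ind_{\hat\D}(x)$ depends only on $\ev_*x$, through a simple formula (Proposition \ref{pr:index}). Indeed $\D$ is bounded on each isotypical component, so it may be replaced there by the constant $-1$. The resulting Kasparov module extends to the mapping cylinder, which retracts onto the fixed point algebra.

The second is that the eta term cancels the zeta function, up to a holomorphic remainder and a \emph{finite} sum multiplied by a Gamma factor (Theorem \ref{thm:key}). That finite sum is visibly the spectral flow.

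\subsection{The theorems}
Fix $\beta\ne0$ and a faithful, densely defined, lower semicontinuous KMS$_\beta$ weight $\phi$ for $\s$. Then $\tau=\phi|_F$ is a densely defined trace, $\phi=\tau\circ\Phi$, and
\begin{equation}\label{eq:KMS}
\phi(x^*x)=e^{\beta m}\phi(xx^*),\qquad x\in A_m.
\end{equation}
Let $\A$ be the $*$-algebra spanned by the homogeneous elements of $\dom\phi$, and let $\F=\A\cap F=\dom\tau$. A tilde denotes unitization. The automorphism $\theta=\s_{-i\beta}$ of $\A^\sim$ multiplies elements of degree $m$ by $e^{\beta m}$.

On $\HH=L^2(A,\phi)=X\otimes_FL^2(F,\tau)$ let $\cN$ be the commutant of the right action of $F$. It contains $\End_F(X)$. The projection $\Phi_0$ has central support $1$, and $\Phi_0\cN\Phi_0$ is the von Neumann algebra generated by $F$ on $L^2(F,\tau)$. The normal extension of $\tau$ to this corner therefore extends uniquely to a faithful normal semifinite trace $\Tr_\phi$ on $\cN$. This is the induced trace of \cite[Section 3]{LN}, and $\Tr_\phi(f\Phi_0)=\tau(f)$ for $f\in F_+$. The weight $\phi_\D=\Tr_\phi(e^{-\beta\D/2}\cdot e^{-\beta\D/2})$ is given by
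\begin{equation}\label{eq:phiD}
\phi_\D(S)=\sum_ne^{-\beta n}\Tr_\phi(\Phi_nS\Phi_n).
\end{equation}
It is a trace on $\cM=\bigoplus_n\Phi_n\cN\Phi_n$. As in \cite{CNNR}, we evaluate it on non-positive operators through the expectation onto $\cM$, that is, by \eqref{eq:phiD}. On matrices all functionals are combined with the matrix trace, and we usually omit $\otimes1$.

Let $U$ be a finite dimensional unitary representation of $\T$ on $\HH_U$, and let $Q_n$ project onto the $\chi^n$-isotypical part of $X\otimes\HH_U$ or $\HH\otimes\HH_U$. An invariant partial isometry $v\in A^\sim\otimes\B(\HH_U)$ with source and range over $F^\sim$ has a class $[v]\in K_0^\T(M)$. When $v^*v$ and $vv^*$ are over $\F^\sim$ and their difference is over $\F$, the \emph{equivariant spectral flow} is defined in \cite{CNNR} by
\begin{equation}\label{eq:sf}
sf([v])=\sum_n(\Tr_\phi\otimes\Tr)\big((v^*v-vv^*)Q_nP\big)\,\chi^n.
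\end{equation}
In Section \ref{sec:sf} we construct, without the SSA, a homomorphism $sf\colon K_0^\T(M)\to\R[\chi,\chi^{-1}]$ satisfying \eqref{eq:sf}.

\begin{thm}\label{thm:1}
Under the SSA, $sf=-\tau_*\circ\Ind_{\hat\D}$ on $K_0^\T(M)$.
\end{thm}

The argument in \cite{CNNR} covers the subgroup $K^I(M)$ generated by partial isometries whose homogeneous components are partial isometries. Ours applies to every class, and Example 3 shows that this is a real difference.

A partial isometry $v$ in a matrix algebra over $A^\sim$ is \emph{modular} if $v\s_t(v^*)$ and $v^*\s_t(v)$ are invariant for all $t$. Equivalently, $vQv^*$ and $v^*Qv$ are matrices over $\cM$ for each spectral projection $Q$ of $\D$. Such partial isometries generate the modular $K_1$ group, and there is a homomorphism $T\colon K_1(A,\s)\to K_0^\T(M)$. Both are recalled in Section \ref{sec:mod}.

\begin{thm}\label{thm:2}
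For every modular partial isometry $v$, the semifinite spectral flow $sf_{\phi_\D}(vv^*\D,v\D v^*)$ is the value of the Laurent polynomial $sf(T[v])$ at $\chi=e^{-\beta}$.
\end{thm}

For $a_0,a_1\in\A^\sim$ and $\Re r>1$ put
\begin{multline}\label{eq:psi}
\psi^r(a_0,a_1)=\phi_\D\big(a_0[\D,a_1](1+\D^2)^{-r}\big)\\
+\frac12\int_1^\infty\phi_\D\big((\theta(a_1)a_0-a_0a_1)\D(1+s\D^2)^{-r}\big)s^{-1/2}\,ds.
\end{multline}
We call the two summands the zeta term and the eta term. The main theorem is the following.

\begin{thm}\label{thm:3}
If $v$ is a modular partial isometry over $\A^\sim$, then $\psi^r(v,v^*)$ continues meromorphically to $\Re r>0$, and
\[
sf_{\phi_\D}(vv^*\D,v\D v^*)=\Res_{r=1/2}\psi^r(v,v^*).
\]
\end{thm}

\begin{thm}\label{thm:4}
{\rm(i)} Suppose the spectral subspaces are full. For $a_0,a_1\in\A$ the zeta term has a residue $\phi_1(a_0,a_1)$ at $r=1/2$, equal to $\phi(a_0[\D,a_1])$. The functional $\phi_1$ is a $\theta$-twisted cyclic cocycle, and $sf_{\phi_\D}(vv^*\D,v\D v^*)=\phi_1(v,v^*)$ for every modular partial isometry $v$.

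{\rm(ii)} For any action, $\psi^r$ continues holomorphically to $\Re r>1/2$, and it is a $\theta$-twisted $(b,B)$-cocycle on $\A$ modulo functions holomorphic for $\Re r>0$.
\end{thm}

Theorem \ref{thm:key} gives more: the residue of $\psi^r(a_0,a_1)$ exists for all $a_0,a_1$ and every action, and it is a twisted cyclic cocycle. The proofs of Theorems \ref{thm:3} and \ref{thm:4} use only Subsections \ref{ss:trace} and \ref{ss:modpi} and Section \ref{sec:an}. They involve no $K$-theory.

For Theorems \ref{thm:1} and \ref{thm:2} we use the formal properties of $K$-theory and $KK$-theory \cite{Bl}, and two standard facts. When Kasparov modules occur, $X$ is understood to be countably generated, as usual.

(K1) For a $\T$-algebra $C$ put $C^U=(C\otimes\B(\HH_U))^\T$. Then $K_0^\T(C)$ is the direct limit of the groups $K_0(C^U)$; see \cite[Section 11]{Bl}.

(K2) A densely defined lower semicontinuous trace $\rho$ on a $C^*$-algebra $C$ induces a homomorphism $\rho_*\colon K_0(C)\to\R$, natural in $(C,\rho)$. It satisfies $\rho_*([q]-[q'])=\rho(q-q')$ for projections $q,q'$ over $(\dom\rho)^\sim$ whose difference is over $\dom\rho$; see \cite{C1,C2}. This is the meaning of $\tau_*$ in Theorem \ref{thm:1}.

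\section{The equivariant $KK$ class and its index map}\label{sec:KK}

The SSA is in force in this section.

\subsection{The APS module}
Each operator $a\Phi_j$, $a\in A$, is compact on $X$. Indeed, for $x,y\in A_j$ the operator $xy^*\Phi_j$ has rank one, and the complement of $F_j$ in $F$ annihilates $X_j$. So $F\Phi_j$ consists of compact operators, and $AF$ is dense in $A$.

Write $L^2=L^2(0,\infty)$, and let $H^1_0\subset H^1$ be the Sobolev spaces with and without the condition $\xi(0)=0$. For $\lambda\in\R$ define self-adjoint operators on $L^2\oplus L^2$ by
\begin{gather*}
S^\pm_\lambda=\begin{pmatrix}0&-\partial_t+\lambda\\ \partial_t+\lambda&0\end{pmatrix},\\
\dom S^+_\lambda=H^1_0\oplus H^1,\qquad \dom S^-_\lambda=H^1\oplus H^1_0.
\end{gather*}
The first summand is even and the second odd. By Rellich's lemma, $h(S_\lambda^\pm-z)^{-1}$ is compact for $h\in C_c[0,\infty)$ and $z\notin\R$. Integration by parts gives
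\begin{equation}\label{eq:parts}
\|(\pm\partial_t+\lambda)\xi\|^2=\|\xi'\|^2+\lambda^2\|\xi\|^2\mp\lambda|\xi(0)|^2,\qquad\xi\in H^1.
\end{equation}
The APS module of \cite{CPR1,CNNR} is
\[
\hat X=(L^2\oplus L^2)\otimes X,\qquad
\hat\D=\bigoplus_{j\ge0}S_j^+\otimes1_{X_j}\ \oplus\ \bigoplus_{j<0}S_j^-\otimes1_{X_j},
\]
with $M$ acting by multiplication. The boundary conditions are thus $P\xi_1(0)=0$ and $(1-P)\xi_2(0)=0$. Those papers add a copy of $X_0$ to record values at infinity. Both $\hat\D$ and $M$ act as zero on that copy, so it does not affect the class and we omit it.

This is an equivariant unbounded Kasparov module. The algebra $M$ is the closed span of the functions $h\otimes a$ with $h\in C_c^\infty[0,\infty)$, $a$ homogeneous, and $h(0)=0$ unless $a\in F$. These preserve the domain of $\hat\D$ and have bounded commutators with it. By \eqref{eq:parts} the resolvent of the $j$th summand of $\hat\D$ has norm $O(1/|j|)$, so $(h\otimes a)(\hat\D\pm i)^{-1}$ is a norm convergent sum of compact operators.

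\subsection{Extension to the mapping cylinder}
Let a $C^*$-algebra $B$ act by compact operators on a $C^*$-$F$-module $Y$. Let $E\in\End_F(Y)$ be a projection commuting with a $C^*$-subalgebra $B_0\subset B$. For a self-adjoint $L\in\End_F(Y)$ put
\[
\hat L=S_0^+\otimes E+S_0^-\otimes(1-E)+\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes L
\]
on $\hat Y=(L^2\oplus L^2)\otimes Y$. As above, $(\hat Y,\hat L)$ is an unbounded Kasparov module for $M(B_0,B)$.

\begin{lemma}\label{lem:cyl}
The class of $(\hat Y,\hat L)$ in $KK(M(B_0,B),F)$ is $-\ev^*[EY]$, where $[EY]\in KK(B_0,F)$ is the class of $EY$ with the zero operator.
\end{lemma}

\begin{proof}
Bounded perturbations do not change the class, so we may take $L=-1$. Then $\hat L$ becomes $S=S^+_{-1}\otimes E+S^-_{-1}\otimes(1-E)$.

By \eqref{eq:parts} the operators $\pm\partial_t-1$ are bounded below by $1$ on $H_0^1$. Each of $S^\pm_{-1}$ consists of one of them and its adjoint. Hence the spectrum of $S$ meets $(-1,1)$ at most in $0$. Solving $(\pm\partial_t-1)\xi=0$ gives
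\[
\ker S=0\oplus(e^{-t}\otimes EY).
\]
So $V=\sgn(S)$ is defined, and $1-V^2$ is the tensor product of a rank one projection with $E$. On the spectrum of $S$ the function $\sgn x-x(1+x^2)^{-1/2}$ agrees with an element of $C_0(\R)$. Therefore $(\hat Y,V)$ represents our class.

We claim that $(\hat Y,V)$ is a Kasparov module for the larger algebra
\[
Z=\{f\in C([0,\infty],B):f(0)\in B_0\}.
\]
The operators $f(1-V^2)$ are compact because $B$ acts compactly. The algebra $Z$ is the closed span of the constant functions from $B_0$, which commute with $V$, and the functions $f=h\otimes b$, where $b\in B$ and $h$ is smooth, zero at $0$ and eventually constant. Such an $f$ preserves $\dom S$, and $[S,f]=\left(\begin{smallmatrix}0&-h'\\h'&0\end{smallmatrix}\right)\otimes b$. Since $h'$ has compact support,
\[
[(S-z)^{-1},f]=-(S-z)^{-1}[S,f](S-z)^{-1}
\]
is compact, with norm $O(|\Im z|^{-2})$. It follows that $[g(S),f]$ is compact for $g\in C_0(\R)$. It is also compact for $g(x)=x(1+x^2)^{-1/2}$, since the formula
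\[
g(x)=\frac1\pi\int_0^\infty\Big(\big(x+i\sqrt{1+\mu^2}\big)^{-1}+\big(x-i\sqrt{1+\mu^2}\big)^{-1}\Big)\,d\mu
\]
expresses the commutator as a norm convergent integral of compact operators. Thus $[V,f]$ is compact, which proves the claim.

The maps $f\mapsto f(\min(\,\cdot\,,s))$, $0\le s\le\infty$, form a homotopy from the composite $M(B_0,B)\xrightarrow{\ev}B_0\subset Z$ to the inclusion $M(B_0,B)\subset Z$. Our class is therefore $\ev^*$ of the class of $(\hat Y,V)$ over $B_0$. As $B_0$ commutes with $V$, the latter module is the sum of a degenerate module and $\ker S$, which is an odd copy of $EY$.
\end{proof}

{\bf Remark.} The commutator estimate is the argument of Baaj and Julg \cite{BJ}. The use of a potential to open a spectral gap on a noncompact space is familiar from index theory of Callias type \cite{Ca}.

\subsection{The index map}
Let $\Psi_k$ be the projection onto the $\chi^k$-isotypical part of $\HH_U$. Then
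\[
Q_n=\sum_k\Phi_{n-k}\otimes\Psi_k,\qquad F^U=\bigoplus_kF\otimes\B(\Psi_k\HH_U),
\]
and both sums are finite. The $k$th summand of $F^U$ contributes $K_0(F)\chi^k$ to $K_0^\T(F)$. Note also that $M^U=M(F^U,A^U)$.

\begin{prop}\label{pr:index}
Let $x\in K_0^\T(M)$ and write $\ev_*x=\sum_ky_k\chi^k$ with $y_k\in K_0(F)$. The coefficient of $\chi^n$ in $-\Ind_{\hat\D}(x)$ is $\sum_{k\le n}y_k\otimes_F[X_{n-k}]$.
\end{prop}

\begin{proof}
By (K1) we may take $x\in K_0(M^U)$. Then $\Ind_{\hat\D}(x)$ is the product of $x$ with the equivariant $M^U$-$F$-module $(\hat X\otimes\HH_U,\hat\D\otimes1)$. The circle acts trivially on $M^U$ and on $F$, so the coefficient of $\chi^n$ is the product of $x$ with the $\chi^n$-isotypical part of this module.

That part is $(\hat Y,\hat L)$ for $Y=Q_n(X\otimes\HH_U)$, $E=P|_Y$, $L=\D|_Y$, $B=A^U$ and $B_0=F^U$. Only finitely many $X_j$ occur in $Y$, so $L$ is bounded and $B$ acts compactly. Now apply Lemma \ref{lem:cyl}, noting that $EY=\bigoplus_{k\le n}X_{n-k}\otimes\Psi_k\HH_U$.
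\end{proof}

\section{Traces and equivariant spectral flow}\label{sec:sf}

From now on the SSA is assumed only in the proof of Theorem \ref{thm:1}.

\subsection{The traces $\tau_n$}\label{ss:trace}
Define lower semicontinuous traces on $F$ by $\tau_n(f)=\Tr_\phi(f\Phi_n)$, and put $\omega_n=e^{-\beta n}\tau_n\circ\Phi$. Thus $\tau_0=\tau$ and $\omega_0=\phi$. For $x\in A_m$ we have $x\Phi_nx^*=xx^*\Phi_{n+m}$ by \eqref{eq:shift}, so the trace property of $\Tr_\phi$ gives
\begin{equation}\label{eq:taushift}
\tau_n(x^*x)=\tau_{n+m}(xx^*).
\end{equation}
Part (i) of the next lemma is \cite[Lemma 3.3]{CNNR}, and we prove it in essentially the same way.

\begin{lemma}\label{lem:omega}
{\rm(i)} On $F_+$ we have $\tau_n\le e^{\beta n}\tau$, with equality if $F_n=F$. In particular, the sequence $\omega_n(a)$ is bounded for each $a\in\A$.

{\rm(ii)} For $a_0\in\A$ and $a_1\in\A\cap A_m$,
\[
\omega_n(\theta(a_1)a_0)=\omega_{n-m}(a_0a_1)\qquad\text{and}\qquad\phi(\theta(a_1)a_0)=\phi(a_0a_1).
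\]
\end{lemma}

\begin{proof}
(i) By \eqref{eq:taushift} and \eqref{eq:KMS}, $\tau_n$ and $e^{\beta n}\tau$ agree on finite sums of elements $xx^*$ with $x\in A_n$. The ideal $F_n$ has an increasing approximate unit $(u_\lambda)$ made of such sums: take $w(w+\epsilon)^{-1}$, where $\epsilon>0$ and $w=\sum xx^*$ is a sum over a finite subset of $A_n$. Since $u_\lambda x\to x$ for $x\in A_n$, the operators $u_\lambda\Phi_n$ increase strongly to $\Phi_n$. For $f\in F_+$ the element $f^{1/2}u_\lambda f^{1/2}$ is again such a sum, so normality gives
\[
\tau_n(f)=\lim_\lambda\tau_n(f^{1/2}u_\lambda f^{1/2})=e^{\beta n}\lim_\lambda\tau(f^{1/2}u_\lambda f^{1/2})\le e^{\beta n}\tau(f).
\]
If $F_n=F$, equality follows from lower semicontinuity of $\tau$.

(ii) Only the component of $a_0$ of degree $-m$ contributes. For that component the identities are the polarizations of \eqref{eq:taushift} and \eqref{eq:KMS}.
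\end{proof}

By \eqref{eq:phiD} and the lemma, for $a\in\A$ and $g\in\ell^1(\Z)$ we have
\begin{equation}\label{eq:series}
\phi_\D(a\,g(\D))=\sum_ng(n)\,\omega_n(a).
\end{equation}

\subsection{The homomorphism $sf$}
Following Putnam \cite{Put}, the class $[v]$ of an invariant partial isometry with source and range over $F^\sim$ is $[e_v]-[1\oplus0]$, where
\[
e_v(t)=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\frac1{1+t^2}\begin{pmatrix}-vv^*&-itv\\ itv^*&v^*v\end{pmatrix}.
\]
Here $M$ and $M(F^\sim,A^\sim)$ have the same $K$-theory, because their quotient is contractible. The class is homotopy invariant and additive under direct sums. It vanishes if $v$ is over $F^\sim$, since $M(F^\sim,F^\sim)$ is contractible. Setting $t=0$ gives
\begin{equation}\label{eq:ev}
\ev_*[v]=[v^*v]-[vv^*].
\end{equation}

The traces $\tau_j$ are finite on $\F$ by Lemma \ref{lem:omega}. For $x\in K_0^\T(M)$ with $\ev_*x=\sum_ky_k\chi^k$ we may therefore define
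\begin{equation}\label{eq:sfdef}
sf_n(x)=\sum_{k\le n}(\tau_{n-k})_*(y_k),\qquad sf(x)=\sum_nsf_n(x)\chi^n.
\end{equation}
This is additive in $x$ and involves no choice of representative.

\begin{prop}
The series $sf(x)$ is a Laurent polynomial, and \eqref{eq:sf} holds.
\end{prop}

\begin{proof}
Take $x\in K_0(M^U)$. Since $Q_nP=\sum_{k\le n}\Phi_{n-k}\otimes\Psi_k$, the number $sf_n(x)$ is the pairing of $\ev_*x\in K_0(F^U)$ with the trace $(\Tr_\phi\otimes\Tr)(\,\cdot\,Q_nP)$. So \eqref{eq:sf} follows from \eqref{eq:ev} and (K2).

For large negative $n$ we have $Q_nP=0$. For large positive $n$ we have $Q_nP=Q_n$, which commutes with $A^U$, so the trace extends to a lower semicontinuous trace on $A^U$. The extension is densely defined, because the closure of its domain is an ideal containing $F^U$, and $F^U$ contains an approximate unit of $A^U$. The composite $M^U\to F^U\to A^U$ is homotopic to zero through the point evaluations. Hence $sf_n(x)=0$ in both cases.
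\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{pr:index} and \eqref{eq:sfdef}, it suffices to show that $\tau_*(y\otimes_F[X_j])=(\tau_j)_*(y)$ for $y\in K_0(F)$. Let $\pi_j(f)=f\Phi_j$, a homomorphism from $F$ to the compact endomorphisms of $X$. The map $\pi_0$ identifies $F$ with a full corner and implements the Morita equivalence $X$. Hence $(\pi_0)_*(y\otimes_F[X_j])=(\pi_j)_*(y)$. The trace $\Tr_\phi$ is densely defined on the compact endomorphisms, being finite on $\pi_0(\F)$. Apply $(\Tr_\phi)_*$ and use $\Tr_\phi\circ\pi_0=\tau$ and $\Tr_\phi\circ\pi_j=\tau_j$.
\end{proof}

\section{The modular index}\label{sec:mod}

\subsection{Modular partial isometries}\label{ss:modpi}
The two results of this subsection correspond to \cite[Lemmas 4.4 and 4.10]{CNNR}. We write $v_k$ for the component of $v$ of degree $k$.

\begin{lemma}\label{lem:mod}
Let $v$ be a modular partial isometry. Then the $v_k$ are partial isometries, only finitely many are nonzero, and $vv_k^*=v_kv_k^*$. For $k\ne0$, $v_k$ is a matrix over $\A$.
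\end{lemma}

\begin{proof}
The elements $v^*v_k$ and $vv_k^*$ are Fourier coefficients of $t\mapsto v^*\s_t(v)$ and $t\mapsto v\s_t(v^*)$. They are thus invariant, and so equal their components of degree zero, $v_k^*v_k$ and $v_kv_k^*$. As $vv^*$ is invariant, the degree $k$ part of $v=vv^*v$ reads
\[
v_k=vv^*v_k=vv_k^*v_k=v_kv_k^*v_k.
\]
So $v_k$ is a partial isometry. Its norm is $0$ or $1$, and tends to $0$ as $|k|\to\infty$ by the Riemann--Lebesgue lemma.

For $k\ne0$ the projections $v_kv_k^*$ and $v_k^*v_k$ are matrices over $F$. They have finite trace, since a dense ideal contains every projection. Hence $v_k=(v_kv_k^*)^*v_k$ is a matrix over $\dom\phi$.
\end{proof}

Recall the definition of spectral flow used in \cite{CNNR}, which comes from \cite[Section 6]{BCPRSW}. Let $\D_1,\D_2$ be self-adjoint operators affiliated with $\cM$, with bounded difference, and put $P_i=p(\D_i)$. If $P_1P_2\colon P_2\HH\to P_1\HH$ is Breuer--Fredholm, then $sf_{\phi_\D}(\D_1,\D_2)$ is its index: the trace of the kernel projection minus that of the cokernel projection.

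\begin{prop}\label{pr:flow}
For a modular partial isometry $v$ the spectral flow exists, and
\begin{align*}
sf_{\phi_\D}(vv^*\D,v\D v^*)&=\phi_\D(v[P,v^*])\\
&=\sum_{k\ne0}\sum_n\big(p(n-k)-p(n)\big)\,\omega_n(v_kv_k^*).
\end{align*}
\end{prop}

\begin{proof}
By \eqref{eq:shift} and Lemma \ref{lem:mod}, $vg(\D)v^*=\sum_kv_kv_k^*g(\D-k)$ for every $g$. Taking $g=1$ shows that the projections $v_kv_k^*$ sum to $vv^*$, and so are mutually orthogonal. It follows that $v\D v^*=vv^*\D-\sum_kkv_kv_k^*$. It also follows that the spectral projections
\[
P_1=1-vv^*+vv^*P,\qquad P_2=1-vv^*+vPv^*
\]
commute, and that
\[
P_2-P_1=v[P,v^*]=\sum_{k\ne0}\sum_n\big(p(n-k)-p(n)\big)\,v_kv_k^*\Phi_n.
\]
This is a finite combination of projections of finite trace. The operator $P_1P_2$ has closed range, kernel $P_2(1-P_1)$ and cokernel $P_1(1-P_2)$. These are the positive and negative parts of $P_2-P_1$, so the index is $\phi_\D(P_2-P_1)$.
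\end{proof}

\subsection{Factorisation through the mapping cone}
The abelian group $K_1(A,\s)$ is generated by classes of modular partial isometries. The relations are additivity under direct sums, invariance under homotopies of modular partial isometries, and vanishing for those over $F^\sim$.

If $v$ is modular and of size $d$, then $\left(\begin{smallmatrix}0&v_k\\0&0\end{smallmatrix}\right)$ is invariant for the representation $1\oplus\chi^k$ on $\C^d\oplus\C^d$. Let $\cls{v_k}\in K_0^\T(M)$ be its class. The map $v\mapsto v_k$ is continuous and respects direct sums, and $\cls{v_0}=0$. Hence $T[v]=\sum_k\cls{v_k}$ defines a homomorphism.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $k\ne0$. By \eqref{eq:ev} we have $\ev_*\cls{v_k}=[v_k^*v_k]\chi^k-[v_kv_k^*]$. Then \eqref{eq:sfdef} and \eqref{eq:taushift} give
\begin{align*}
sf_n(\cls{v_k})&=p(n-k)\,\tau_{n-k}(v_k^*v_k)-p(n)\,\tau_n(v_kv_k^*)\\
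&=\big(p(n-k)-p(n)\big)\,\tau_n(v_kv_k^*).
\end{align*}
Multiply by $e^{-\beta n}$, sum over $n$ and $k$, and compare with Proposition \ref{pr:flow}.
\end{proof}

\section{The residue formula}\label{sec:an}

\subsection{The basic identity}
For $a_0,a_1\in\A^\sim$ put $c(a_0,a_1)=\phi_\D(a_0[P,a_1])$. If $a_0\in\A$ and $a_1\in\A\cap A_m$, then \eqref{eq:shift} and \eqref{eq:series} express this as the finite sum
\begin{equation}\label{eq:c}
c(a_0,a_1)=\sum_n\big(p(n+m)-p(n)\big)\,\omega_n(a_0a_1).
\end{equation}
Each $\omega_n$ vanishes on elements of nonzero degree. Consequently $c$ and $\psi^r$ vanish on homogeneous pairs of nonzero total degree, and so they are $\theta$-invariant. For the same reason they vanish when either argument is $1$. Let
\[
C_r=\int_{-\infty}^\infty(1+t^2)^{-r}dt=\frac{\sqrt\pi\,\Gamma(r-1/2)}{\Gamma(r)}.
\]
Its only pole in $\Re r>0$ is a simple one at $r=1/2$, with residue $1$.

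\begin{thm}\label{thm:key}
For all $a_0,a_1\in\A^\sim$ there is a function $r\mapsto R^r(a_0,a_1)$, holomorphic for $\Re r>0$, such that
\[
\psi^r(a_0,a_1)=C_r\,c(a_0,a_1)+R^r(a_0,a_1),\qquad\Re r>1.
\]
\end{thm}

\begin{proof}
We may assume that $a_0\in\A$ and $a_1\in\A\cap A_m$. Put $s_n=\omega_n(a_0a_1)$. By Lemma \ref{lem:omega} this sequence is bounded, and $\omega_n(\theta(a_1)a_0)=s_{n-m}$. Since $\omega_0=\phi$, the same lemma gives $s_{-m}=s_0$.

By \eqref{eq:series} the zeta term is $m\sum_ns_n(1+n^2)^{-r}$. For the eta term, the substitution $t=|n|\sqrt s$ gives
\[
\varepsilon_r(n):=\frac12\int_1^\infty\frac{n\,s^{-1/2}\,ds}{(1+sn^2)^r}=\frac{C_r}2\sgn n-\int_0^n(1+t^2)^{-r}dt,
\]
with $\sgn0=0$. For $n\neq0$ the integral of the modulus of the integrand is $O(|n|^{1-2\Re r})$, which is summable when $\Re r>1$. We may therefore integrate term by term and shift the index. The eta term becomes
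\[
\sum_n(s_{n-m}-s_n)\varepsilon_r(n)=\sum_ns_n\big(\varepsilon_r(n+m)-\varepsilon_r(n)\big).
\]
Adding the zeta term, we obtain
\begin{align*}
\psi^r(a_0,a_1)={}&\frac{C_r}2\sum_ns_n\big(\sgn(n+m)-\sgn n\big)\\
&+\sum_ns_n\int_n^{n+m}\big((1+n^2)^{-r}-(1+t^2)^{-r}\big)\,dt.
\end{align*}
As $\frac12\sgn n=p(n)-\frac12-\frac12\delta_{n,0}$, the first line is
\[
C_r\big(c(a_0,a_1)-\tfrac12(s_{-m}-s_0)\big)=C_r\,c(a_0,a_1).
\]
Define $R^r(a_0,a_1)$ to be the second line. The derivative of $(1+t^2)^{-r}$ has modulus at most $2|r|(1+t^2)^{-\Re r-1/2}$. Hence the $n$th term is $O(|n|^{-2\Re r-1})$, locally uniformly for $\Re r>0$, and the sum is holomorphic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Apply Theorem \ref{thm:key}, entry by entry if $v$ is a matrix. The residue of $\psi^r(v,v^*)$ at $r=1/2$ is $c(v,v^*)=\phi_\D(v[P,v^*])$. By Proposition \ref{pr:flow} this is the spectral flow.
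\end{proof}

\subsection{The cocycle property}
The twisted Hochschild coboundary \cite{KMT} of a bilinear functional $\varphi$ is
\[
(b\varphi)(a_0,a_1,a_2)=\varphi(a_0a_1,a_2)-\varphi(a_0,a_1a_2)+\varphi(\theta(a_2)a_0,a_1).
\]
A $\theta$-invariant $\varphi$ is a twisted cyclic cocycle if $b\varphi=0$ and $\varphi(\theta(a_1),a_0)=-\varphi(a_0,a_1)$. For a $\theta$-invariant $\varphi$ with $\varphi(\,\cdot\,,1)=0$, the Connes coboundary is $(B\varphi)(a)=\varphi(1,a)$.

\begin{lemma}\label{lem:cocycle}
The functional $c$ is a $\theta$-twisted cyclic cocycle on $\A$.
\end{lemma}

\begin{proof}
It suffices to consider homogeneous arguments of total degree zero. If $a_1$ has degree $m$, then \eqref{eq:c} and Lemma \ref{lem:omega}(ii) give
\[
c(\theta(a_1),a_0)=\sum_n\big(p(n-m)-p(n)\big)\,\omega_{n-m}(a_0a_1)=-c(a_0,a_1).
\]
If $a_1,a_2$ have degrees $l,m$, they show likewise that $(bc)(a_0,a_1,a_2)$ is the sum over $n$ of $\omega_n(a_0a_1a_2)$ times
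\begin{multline*}
\big(p(n+m)-p(n)\big)-\big(p(n+l+m)-p(n)\big)\\
+\big(p(n+l+m)-p(n+m)\big)=0.
\end{multline*}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
(ii) Theorem \ref{thm:key} provides the continuation. We have already seen that $\psi^r$ is $\theta$-invariant and that $B\psi^r=\psi^r(1,\,\cdot\,)=0$. By Lemma \ref{lem:cocycle}, $b\psi^r=bR^r$, which is holomorphic for $\Re r>0$.

(i) Now $\omega_n=\phi$ for all $n$, so the eta term vanishes by \eqref{eq:series} and Lemma \ref{lem:omega}(ii). The zeta term thus equals $\psi^r$, and its residue is the cocycle $c$. Since $\sum_n(p(n+m)-p(n))=m$, formula \eqref{eq:c} becomes $c(a_0,a_1)=\phi(a_0[\D,a_1])$.

If $v$ is modular, then $v[\D,v^*]=-\sum_kkv_kv_k^*$ is a matrix over $\F$. So $\phi_1(v,v^*)$ is defined and equals $-\sum_{k\ne0}k\,\phi(v_kv_k^*)$. By Proposition \ref{pr:flow} this is the spectral flow.
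\end{proof}

{\bf Remarks.}

(i) A shift of the summation index in the eta term is already used in \cite[Lemma 5.8]{CNNR}, to continue that term to $\Re r>1/2$. What we add is the splitting of $\varepsilon_r$, which isolates the pole and pairs the rest with the zeta term.

(ii) The cocycle $c$ is not new in itself. Up to normalisation it is the twisted form of Connes' degree one Chern character \cite{C2} for the symmetry $2P-1$, considered for KMS states by Kaad \cite{Ka}. In the tracial theory, resolvent cocycles are compared with the Chern character by transgression \cite{CPRS4}. Here the comparison is an identity of cochains.

\section{Examples}

{\bf Example 1.} With full spectral subspaces $\tau_j=e^{\beta j}\tau$, so \eqref{eq:sfdef} is a geometric series and
\begin{equation}\label{eq:full}
(1-e^\beta\chi)\,sf(x)=\tau_*(\ev_*x).
\end{equation}
For the gauge action on the Cuntz algebra $\mathcal O_N$ we have $e^\beta=N$. A generating isometry $S_1$ has $\tau_*\ev_*\cls{S_1}=\chi-1/N$. Its modular index is therefore $-1/N$, in agreement with \cite{CNNR}.

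{\bf Example 2.} Let $A=\Mat_2(\C)$, with the matrix unit $v=e_{12}$ in degree $1$. Only finitely many $\Phi_n$ are nonzero, so the zeta term is entire. The eta term of $\psi^r(v,v^*)$ is
\[
\phi(e_{11})\big(\varepsilon_r(-1)-\varepsilon_r(1)\big)=-2\phi(e_{11})\int_1^\infty(1+t^2)^{-r}dt.
\]
Its residue $-\phi(e_{11})$ is the whole spectral flow.

{\bf Example 3.} Let $J=M(\C^2,\Mat_2(\C))$ be the mapping cone of the inclusion of the diagonal matrices, with the faithful trace
\[
\rho(f)=f(0)_{11}+\int_0^\infty\Tr(f(t))\,e^{-t}\,dt.
\]
By \eqref{eq:ev}, the class $y=[e_{21}]\in K_0(J)$ has $\rho_*(y)=1$. Take $A=J\otimes\mathcal O_N$, with the gauge action on the second factor and with $\phi$ the product of $\rho$ and the KMS state. The spectral subspaces are full.

Matrices over $A$ contain no nonzero projection, so there is no nonzero homogeneous partial isometry of nonzero degree. Hence $K^I(M)=0$. On the other hand, \eqref{eq:full} shows that the external product $x=y\times\cls{S_1}$ has $sf(x)=-1/N$. By Theorem \ref{thm:1}, $\Ind_{\hat\D}$ is nonzero although it vanishes on $K^I(M)$.

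\end{document}
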